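\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\big)}

\begin{document}

\title[Universal completions by reduction modulo $p$]
{Universal completions for $\GL_2(\Q_p)$ by reduction modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colmez and Dospinescu proved that a unitary Banach representation of $\GL_2(\Q_p)$ which has a central character and is residually of finite length is the universal unitary completion of its locally analytic vectors. We give a short proof of this theorem, for every prime $p$. It uses no $(\varphi,\Gamma)$-modules and no distribution algebras: it rests on a counting argument modulo $p$ and on the Artin--Rees lemma.
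\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Notation}
Throughout, $p$ is any prime and $L$ is a finite extension of $\Q_p$, with integers $\OL$ and residue field $k_L$. Norms and seminorms are ultrametric, $|p|=1/p$, and $0\in\N$. We put $G=\GL_2(\Q_p)$, with centre $Z$, and
$$K=\GL_2(\Z_p),\quad K_m=1+p^m\mathrm{M}_2(\Z_p),\quad
t=\mat p001,\quad u=\mat 1101,\quad w=\mat 0110 .$$
Note that $tut^{-1}=u^p$.

A \emph{torsion representation} of an open subgroup $H$ of $G$ is a $\Z_p[H]$-module in which each vector is killed by a power of $p$ and fixed by an open subgroup. One that is killed by $p$ is \emph{admissible} if each open subgroup fixes only finitely many vectors.

A \emph{unitary representation} of $G$ is an $L$-Banach space $\Pi$ with a continuous linear action of $G$ preserving a norm that defines the topology. We fix such a norm, call $\Pi_0$ its unit ball, and put $\overline\Pi=\Pi_0/p\Pi_0$. As in \cite{CD}, $\Rep_L(G)$ consists of the unitary representations with a central character for which $\overline\Pi$ has finite length over $\OL[G]$.

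\begin{rema}\label{adm}
By Barthel--Livn\'e \cite{BL} and Breuil \cite{Br}, an irreducible smooth representation of $G$ over $k_L$ with a central character is admissible.\footnote{These papers work over $\overline\F_p$. Each irreducible representation in their list has the form $\tau\otimes_{k'}\overline\F_p$, with $k'\supset k_L$ finite and $\tau$ admissible. An irreducible $\pi$ over $k_L$ embeds in an irreducible quotient of $\pi\otimes\overline\F_p$, hence in a direct sum of copies of such a $\tau$, hence in $\tau$.}
So $\overline\Pi$ is admissible for $\Pi\in\Rep_L(G)$. We make no other use of the central character, or of the classification modulo $p$.
\end{rema}

\subsection{The completion theorem}
Write $\Pi^{\an}$ for the set of $v\in\Pi$ such that $o_v:g\mapsto gv$ belongs to the space $\mathcal C^{\an}(G,\Pi)$ of locally analytic functions, and give it the topology of a subspace of $\mathcal C^{\an}(G,\Pi)$. Our aim is a new proof of the following result \cite[th.~0.2]{CD}.

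\begin{theo}[Colmez--Dospinescu]\label{main}
Every $\Pi\in\Rep_L(G)$ is the universal unitary completion of $\Pi^{\an}$: for each unitary representation $\Pi'$ of $G$, restriction is a bijection
$$\mathrm{Hom}^{\mathrm{cont}}_{L[G]}(\Pi,\Pi')\longrightarrow
\mathrm{Hom}^{\mathrm{cont}}_{L[G]}(\Pi^{\an},\Pi').$$
\end{theo}

\begin{rema}
(i) Universal unitary completions were introduced by Emerton \cite{Em}, who also asked the question that the theorem answers. The only earlier proof we know of is that of \cite{CD}. It rebuilds $\Pi$, up to finite-dimensional pieces, from its $(\varphi,\Gamma)$-module by the constructions of the $p$-adic Langlands correspondence \cite{Co}. It then computes the vectors of each radius of analyticity, using overconvergence and delicate estimates for the action of $w$. That description of $\Pi^{\an}$ has other uses, and we do not recover it.

(ii) Apart from rem.~\ref{adm}, the proof below quotes only the basic structure of the Iwasawa algebra of $K_m$ (\S\ref{iwasawa}) and Amice's theorem on Mahler expansions (\S\ref{bounded}). The other references are given for attribution.
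\end{rema}

The proof has two ingredients, which we now describe.

\subsection{Degrees and locally analytic vectors}\label{degrees}
Let $H=K_m$ with $m\geq2$, and let $J$ be the maximal ideal of $\Lambda=\Z_p[[H]]$. For a torsion representation $V$ of $H$ and $n\in\N$, put
$$V_n=\{v\in V:\ J^nv=0\}.$$
We think of $V_n$ as the vectors of \emph{degree} at most $n$. If $\Pi$ is unitary, $\Lambda$ acts on $\Pi_0=\varprojlim\Pi_0/p^k\Pi_0$, and for $n,d\in\N$ we put
$$B(n,d)=\{v\in\Pi_0:\ J^{n+kd}v\subset p^{k+1}\Pi_0\ \text{ for all }k\in\N\}.$$
Thus $v$ has degree at most $n$ modulo $p$, and the bound increases by $d$ with each further power of $p$. The $B(n,d)$ are $\OL$-modules which increase with $n$ and with $d$.

\begin{prop}\label{analytic}
Let $\Pi$ be a unitary representation with $\overline\Pi$ admissible.

{\rm(i)} The $B(n,d)$ are bounded subsets of $\Pi^{\an}$, and their union is $\Pi^{\an}\cap\Pi_0$.

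{\rm(ii)} There is $d_0$ such that reduction modulo $p$ maps $B(n,d_0)$ onto $\overline\Pi_n$ for all $n$. In particular $\Pi^{\an}$ is dense in $\Pi$.
\end{prop}

Part (i) restates Amice's theorem. The density of $\Pi^{\an}$ is due to Schneider and Teitelbaum \cite[th.~7.1]{ST}, and (ii) is close to Sorgdrager's refinement of it \cite[\S5]{So}, which compares the graded modules in characteristics $0$ and $p$ at a fixed radius. Here (ii) is obtained by applying the Artin--Rees lemma to multiplication by $p$ on $\Pi/\Pi_0$.

\subsection{Lowering the degree modulo $p$}
The second ingredient says that, modulo $p$, translations by $G$ divide degrees by $p$, up to an additive constant.

\begin{theo}\label{lower}
Let $\pi$ be a smooth admissible $\OL[G]$-module of finite length, killed by $p$. For every large enough $m$ there is $c\in\N$ such that
$$\pi_{pn}\subset\sum_{g\in Kt}g\,\pi_{n+c}\qquad\text{for all }n\in\N.$$
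\end{theo}

This statement is modelled on the \emph{coherence} of \cite[chap.~IV]{CD}, the analogous property of the filtration of $\Pi^{\an}$ by radius of analyticity. The main simplification is that coherence in characteristic $0$ is not needed. Lifting th.~\ref{lower} by prop.~\ref{analytic} leaves an error term: for $d\geq d_0$,
$$B(pn,pd)\subset\sum_{g\in Kt}g\,B(n+c,d_0)+p\,B(p(n+e),pd),$$
with $e$ independent of $n$. The error gains a factor $p$ and costs only a constant in the degree. So an invariant seminorm that is unbounded on $\bigcup_nB(pn,pd)$ must grow exponentially with $n$, and a continuous seminorm cannot do so (chap.~\ref{completion}).

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}

\section{The degree filtration}

This chapter contains three general lemmas on the filtration $(V_n)$. The integer $m\geq2$ is arbitrary.

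\subsection{The Iwasawa algebra}\label{iwasawa}
We use the following standard facts (\cite{La}, \cite[chap.~4, 5, 7, 8]{DDMS}). The group $H$ is uniform, and $K_{m+i}$ is the set of its $p^i$-th powers. It has topological generators $h_1,\dots,h_4$ for which $x\mapsto h_1^{x_1}\cdots h_4^{x_4}$ is an isomorphism of analytic manifolds $\Z_p^4\to H$. The ring $\Lambda$ is compact, local and noetherian, its topology is $J$-adic, and $J/J^2$ is spanned over $\F_p$ by $p$ and the $b_i=h_i-1$. For $\alpha\in\N^4$ put $b^\alpha=b_1^{\alpha_1}\cdots b_4^{\alpha_4}$ and $|\alpha|=\sum\alpha_i$.

A commutator of elements of $H$ lies in $K_{2m}\subset K_{m+2}$, so it is of the form $h^{p^2}$, and $h^{p^2}-1\in J^3$. Hence $\gr\Lambda=\bigoplus J^n/J^{n+1}$ is a commutative $\F_p$-algebra, generated by the classes of $p,b_1,\dots,b_4$. It is therefore noetherian, and
\begin{gather}
\lambda\mu-\mu\lambda\in J^{i+j+1}\quad\text{for }\lambda\in J^i,\ \mu\in J^j;\label{comm}\\
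J^n\text{ is the closed $\Z_p$-span of the }p^ab^\alpha\text{ with }a+|\alpha|\geq n.\label{span}
\end{gather}

A torsion representation $V$ of $H$ is the union of the $V_n$; we have $V_0=0$ and $V_1=V[p]^H$. If $V$ is a representation of $G$, each $V_n$ is stable under $K$, because $K$ normalizes $H$.

\subsection{Quotients}
The first lemma is the dual form of the Artin--Rees lemma; we recall the usual argument.

\begin{lemm}\label{AR}
Let $\phi:V\to V'$ be a surjection of torsion representations of $H$, with $V_1$ finite. There is $c\in\N$ such that $V'_n\subset\phi(V_{n+c})$ for all $n$.
\end{lemm}

\begin{proof}
The Pontryagin duals $P$ of $V$ and $Q$ of $V'$ are compact right $\Lambda$-modules, and $Q\subset P$. The annihilator of $V_n$ in $P$ is $PJ^n$, which is closed because $J^n$ is finitely generated. So $\bigcap PJ^n=0$, the group $P/PJ$ is finite, and $\gr P=\bigoplus PJ^n/PJ^{n+1}$ is finitely generated over $\gr\Lambda$. Its submodule $\bigoplus(Q\cap PJ^n)/(Q\cap PJ^{n+1})$ is then generated by the classes of finitely many $y_i\in Q$, of degrees $c_i\leq c$, say. Successive approximation gives
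$$Q\cap PJ^{n+c}=\sum_iy_iJ^{n+c-c_i}\subset QJ^n.$$
Thus a character of $V'$ that vanishes on $\phi(V_{n+c})$ vanishes on $V'_n$.
\end{proof}

\subsection{Translation by $t$}
The next lemma is a torsion version of the comparison between $H$ and $H^p$ in \cite[chap.~IV]{CD}.

\begin{lemm}\label{scale}
If $V$ is a torsion representation of $G$ and $g\in Kt$, then $gV_n\subset V_{p(n+4)}$.
\end{lemm}

\begin{proof}
We may take $g=t$. Let $J'$ be the maximal ideal of $\Z_p[[K_{m+1}]]$, and let $W_j\subset V$ be the subgroup killed by $(J')^j$. It is stable under $H$, which normalizes $K_{m+1}$. Since $t^{-1}K_{m+1}t\subset H$, we have $tV_n\subset W_n$.

The elements $p$ and $h_i^p-1$ lie in $J'$, and $b_i^p\equiv h_i^p-1$ modulo $p\Z[H]$. So $p$ and the $b_i^p$ map $W_{j+1}$ into $W_j$, and $p^ab^\alpha$ kills $W_n$ as soon as $a+\sum_i\lfloor\alpha_i/p\rfloor\geq n$. This holds when $a+|\alpha|\geq p(n+4)$, and \eqref{span} finishes the proof.
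\end{proof}

\subsection{Measuring the degree with one element}

\begin{lemm}\label{one}
Let $A$ be a torsion representation of $H$ killed by $p$, and let $h\in H$ satisfy $A^h=A^H$. If $y\in A$ and $(h-1)^ny=0$, then $y\in A_n$.
\end{lemm}

\begin{proof}
Put $X=h-1$. Let $j\geq1$ and $y\in A_{j+1}$, and suppose that $Xy\in A_{j-1}$. For $\lambda\in J^{j-1}$, \eqref{comm} gives $X\lambda y=\lambda Xy=0$, so $\lambda y\in A^h=A_1$. Hence $y\in A_j$.

This shows that $X$ maps $A_{j+1}\setminus A_j$ into $A_j\setminus A_{j-1}$ for $j\geq1$. So $X^jy\neq0$ for all $j\geq0$ and $y\in A_{j+1}\setminus A_j$, which proves the lemma.
\end{proof}

\section{Representations modulo $p$}

In this chapter we prove th.~\ref{lower}. We cover an irreducible representation by finitely many translates of a subspace to which lemma~\ref{one} applies, and then pass to extensions.

\subsection{The half-tree module}
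Let $\Iw\subset K$ be the group of matrices that are upper triangular modulo $p$, and $I$ its pro-$p$ Sylow subgroup, which is generated by $K_1$ and $u$. If $I^-\subset I$ and $H^-\subset H$ are the subgroups of lower triangular matrices, then
\begin{equation}\label{iwahori}
I=u^{\Z_p}I^-,\quad H=u^{p^m\Z_p}H^-,\quad t^{-1}I^-t\subset I^-,\quad t^{-1}H^-t\subset H^-.
\end{equation}

Let $\pi$ be an irreducible smooth admissible representation of $G$ over $k_L$. The space $E=\pi^I$ is finite, and it is non-zero because $I$ is pro-$p$. Put
$$M_j=\sum_{x\in\Z_p}u^xt^jE,\qquad M=\sum_{j\in\N}M_j.$$
Since $u^{p^j}$ fixes $t^jE$, it is enough to sum over the integers $0\leq x<p^j$, and $M_j$ is finite.

\begin{prop}\label{half}
{\rm(i)} $M$ is stable under $I$.

{\rm(ii)} The space $M^{u^p}$ of vectors of $M$ fixed by $u^p$ is finite.

{\rm(iii)} $\pi=\sum_{\kappa\in K}\kappa\,t^mM$ for every $m\in\N$.
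\end{prop}

\begin{proof}
By \eqref{iwahori}, $I^-$ fixes $t^jE$, and $M_j$ is the span of $It^jE$. This gives (i). The other two statements depend on the following lemma.

\begin{lemm}\label{bruhat}
We have $\kappa E\subset M_1$ for all $\kappa\in K$. In particular $M_0\subset M_1$.
\end{lemm}

\begin{proof}
The group $\Iw$ and the element $wt=\mat01p0$ normalize $I$, so they preserve $E$; in particular $wE=tE$. If $\kappa\notin\Iw$, the Bruhat decomposition of $\GL_2(\F_p)$ gives $\kappa\in u^xw\,\Iw$ for some $x$, and so $\kappa E=u^xtE\subset M_1$.

It remains to show that every $v\in E$ lies in $M_1$. The vector $\sum_{x=0}^{p-1}\mat10x1v$ is fixed by $K_1$ and by $\mat1011$, which generate $wIw$. So it lies in $wE\subset M_1$. The terms with $x\neq0$ lie in $M_1$ by the previous paragraph, hence so does the remaining term $v$.
\end{proof}

We return to the proposition. Since $M_{i+j}=\sum_xu^xt^jM_i$, the lemma shows that the sequence $(M_j)$ is increasing. Now $M_j$ is a finite $\F_p[u]$-module generated by $t^jE$, so
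$$\#M_j^{u^p}=\#\big(M_j/(u^p-1)M_j\big)\leq(\#E)^p.$$
This bound does not depend on $j$, and (ii) follows.

By the Cartan decomposition, each $g\in G$ lies in $\kappa t^jKZ$ for some $\kappa\in K$ and $j\in\N$. As $Z$ preserves $E$, the lemma gives
$$gE\subset\kappa t^jM_1\subset\kappa M_{j+1}\subset\kappa M_{j+1+m}\subset\sum_x\kappa u^xt^mM.$$
Since $\pi$ is irreducible, it is the sum of the $gE$, and (iii) follows.
\end{proof}

\begin{rema}
Modules such as $M$ underlie Colmez's functor, and (ii) is a special case of his finiteness theorem \cite[chap.~IV]{Co}. For supersingular $\pi$, this very module is studied by Pa\v{s}k\={u}nas \cite[\S4]{Pa2}, who proves (i) by the same argument and computes $M^u$ from explicit relations. Lemma~\ref{bruhat} is a variant of \cite[lemma~3.4]{Pa1}. The count in (ii) is where it matters that the base field is $\Q_p$: the group $\mat1{\Z_p}01$ is procyclic, so the invariants and coinvariants of a finite module have the same order.
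\end{rema}

\subsection{Proof of th.~\ref{lower}}
Suppose first that $\pi$ is irreducible. By prop.~\ref{half}\,(ii), $H=K_m$ fixes $M^{u^p}$ for all large $m$. Take such an $m\geq2$, and put
$$A=t^{m-1}M,\qquad h=u^{p^m}\in H.$$
Both $A$ and $tA$ are stable under $H$, because $t^{-j}Ht^j\subset I$ for $0\leq j\leq m$. By \eqref{iwahori}, the space $A^h=t^{m-1}M^{u^p}$ is fixed by $H^-$, hence by $H=h^{\Z_p}H^-$. So $A^h=A^H$.

Let $\kappa$ run through representatives of the finite group $K/H$. By prop.~\ref{half}\,(iii), the sum map $\bigoplus_\kappa\kappa tA\to\pi$ is a surjection of admissible representations of $H$. Let $c$ be the constant that lemma~\ref{AR} attaches to it. Each $v\in\pi_{pn}$ can then be written
$$v=\sum_\kappa\kappa ty_\kappa,\qquad y_\kappa\in A,\quad ty_\kappa\in\pi_{pn+c}\subset\pi_{p(n+c)}.$$
In characteristic $p$ we have $(h-1)^pt=(h^p-1)t=t(h-1)$, and therefore
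$$t(h-1)^{n+c}y_\kappa=(h-1)^{p(n+c)}ty_\kappa=0.$$
Lemma~\ref{one} gives $y_\kappa\in\pi_{n+c}$, as required.

The general case follows by induction on the length. Let $0\to\pi'\to\pi\to\pi''\to0$ be exact, and suppose that the conclusion holds for $\pi'$ and $\pi''$ with a given $m$. Choose $c$ that works for both of them, and also in lemma~\ref{AR} for $\pi\to\pi''$. If $v\in\pi_{pn}$, there are finitely many $g\in Kt$ and $v_g\in\pi_{n+2c}$ such that $v-\sum gv_g\in\pi'$. By lemma~\ref{scale},
$$v-\sum gv_g\in\pi'_{p(n+2c+4)}\subset\sum_{g\in Kt}g\,\pi'_{n+3c+4}.$$
So the conclusion holds for $\pi$, with the constant $3c+4$.\qed

\section{Locally analytic vectors}

In this chapter we prove prop.~\ref{analytic} and record three rules for handling the $B(n,d)$. Here $\Pi$ is unitary, $\overline\Pi$ is admissible, and $m\geq2$ is arbitrary.

\subsection{Bounded subsets of $\Pi^{\an}$}\label{bounded}
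We use Amice's theorem (\cite{Am}, \cite[III.1.3]{La}) in the following form.\footnote{In its usual form, it says that the $\prod_i\lfloor\alpha_i/p^s\rfloor!\binom{x_i}{\alpha_i}$ are an orthonormal basis of the Banach space of functions analytic on each coset of $p^s\Z_p^4$. Take the completed tensor product with $\Pi$, and use $v_p(\lfloor a/p^s\rfloor!)\sim a/(p^s(p-1))$ as $a\to\infty$.}
\emph{A continuous function $\sum_\alpha\binom x\alpha a_\alpha$ from $\Z_p^4$ to $\Pi$ is locally analytic if and only if there are $R>0$ and $0<r<1$ with $\|a_\alpha\|\leq Rr^{|\alpha|}$ for all $\alpha$. For fixed $R$ and $r$, these functions form a bounded subset of $\mathcal C^{\an}(\Z_p^4,\Pi)$.}

\begin{proof}[Proof of prop.~\ref{analytic}\,{\rm(i)}]
The space $\mathcal C^{\an}(G,\Pi)$ is the product of the $\mathcal C^{\an}(gH,\Pi)$, and $o_v(gh)=g\,o_v(h)$. So local analyticity and boundedness can be tested on $H$, where the Mahler coefficients of $o_v$ are the $b^\alpha v$.

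We may assume $d\geq1$. If $v\in B(n,d)$, then $\|b^\alpha v\|\leq p^{(n-|\alpha|)/d}$ for all $\alpha$. So $B(n,d)$ is a bounded subset of $\Pi^{\an}$. Conversely, if $v\in\Pi^{\an}\cap\Pi_0$, there are $n,d\geq1$ with $\|b^\alpha v\|\leq p^{-1+(n-|\alpha|)/d}$ for all $\alpha$. Then $\|p^ab^\alpha v\|\leq p^{-1-k}$ whenever $a+|\alpha|\geq n+kd$, and $v\in B(n,d)$ by \eqref{span}.
\end{proof}

\begin{lemm}\label{rules}
For $n,d,e,j\in\N$ and $g\in Kt$ we have:

{\rm(i)} $gB(n,d)\subset B(p(n+4),pd)$;

{\rm(ii)} $B(n,d)\cap p\Pi_0\subset pB(n+d,d)$;

{\rm(iii)} $p^jB(n+je,d)\subset B(n,d+e)$.
\end{lemm}

\begin{proof}
For (i), apply lemma~\ref{scale} to each $\Pi_0/p^{k+1}\Pi_0$. For (ii), if $pv\in B(n,d)$, then $J^{n+(k+1)d}pv\subset p^{k+2}\Pi_0$, and we divide by $p$. For (iii), let $v\in B(n+je,d)$; we need $J^{n+k(d+e)}p^jv\subset p^{k+1}\Pi_0$. This is clear if $k<j$, and if $k\geq j$ it follows from $n+k(d+e)\geq n+je+kd$.
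\end{proof}

\subsection{Lifting from characteristic $p$}

\begin{proof}[Proof of prop.~\ref{analytic}\,{\rm(ii)}]
Let $V=\Pi/\Pi_0$. Division by $p^{k+1}$ identifies $\Pi_0/p^{k+1}\Pi_0$ with $V[p^{k+1}]$, and turns the reduction maps into multiplication by $p$. In particular $V_1\cong\overline\Pi{}^H$ is finite. Lemma~\ref{AR}, applied to the surjection $p:V\to V$, gives $d_0$ with
$$V_n\subset pV_{n+d_0}\qquad\text{for all }n.$$
Starting from $x_0\in\overline\Pi_n\subset V_n$, choose inductively $x_k\in V_{n+kd_0}$ with $px_k=x_{k-1}$. The sequence $(x_k)$ is an element of $\varprojlim V[p^{k+1}]=\Pi_0$. It lifts $x_0$, and it lies in $B(n,d_0)$ by construction.

It follows that $\Pi_0=(\Pi^{\an}\cap\Pi_0)+p\Pi_0$, so $\Pi^{\an}$ is dense in $\Pi$.
\end{proof}

\section{The universal completion}\label{completion}

We now combine the two ingredients. Let $\Pi\in\Rep_L(G)$. By rem.~\ref{adm}, $\overline\Pi$ is admissible. Choose $m$ and $c$ as in th.~\ref{lower} for $\overline\Pi$, and then $d_0$ as in prop.~\ref{analytic}.

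\subsection{Invariant seminorms}

\begin{theo}\label{seminorm}
Every continuous $G$-invariant seminorm $q$ on $\Pi^{\an}$ is bounded on $\Pi^{\an}\cap\Pi_0$.
\end{theo}

\begin{proof}
Write $q(n,d)$ for the supremum of $q$ on $B(n,d)$. It is finite by prop.~\ref{analytic}\,(i), and non-decreasing in $n$ and $d$. Put $C=q(2c+1,d_0)$. Fix $d\geq d_0$, and put
$$F(n)=q(pn,pd),\qquad e=c+d+4.$$
Since $C$ does not depend on $d$, it suffices by prop.~\ref{analytic}\,(i) to show that $F(n)\leq C$ for all $n$.

\begin{lemm}\label{step}
For all $n\in\N$ we have $F(n)\leq\max\big(C,\ p^{-1}F(n+e)\big)$.
\end{lemm}

\begin{proof}
Let $v\in B(pn,pd)$. Its reduction lies in $\overline\Pi_{pn}$. By th.~\ref{lower} and prop.~\ref{analytic}\,(ii), there are finitely many $g\in Kt$ and $v_g\in B(n+c,d_0)$ such that $v-\sum gv_g\in p\Pi_0$. By lemma~\ref{rules}\,(i) and (ii),
$$v-\sum gv_g\in B(p(n+c+4),pd)\cap p\Pi_0\subset pB(p(n+e),pd).$$
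As $q$ is $G$-invariant, we obtain
$$F(n)\leq\max\big(q(n+c,d_0),\ p^{-1}F(n+e)\big).$$
If $n\leq c+1$, then $q(n+c,d_0)\leq C$ and we are done. If $n\geq c+2$, then $n+c\leq p(n-1)$, so $q(n+c,d_0)\leq F(n-1)$. We conclude by induction on $n$, since $F(n-1+e)\leq F(n+e)$.
\end{proof}

We return to the theorem. Applying the lemma $2j$ times gives
$$F(n)\leq\max\big(C,\ p^{-2j}F(n+2je)\big).$$
On the other hand, lemma~\ref{rules}\,(iii), with $pn,pd,2pe$ in place of $n,d,e$, gives
$$p^{-j}F(n+2je)\leq q(pn,pd+2pe).$$
The right-hand side is finite and independent of $j$. So $p^{-2j}F(n+2je)\to0$ as $j\to\infty$, and $F(n)\leq C$.
\end{proof}

\subsection{End of the proof of th.~\ref{main}}
The inclusion $\Pi^{\an}\to\Pi$ is continuous, and its image is dense by prop.~\ref{analytic}\,(ii). So the restriction map is well defined and injective.

Let $f:\Pi^{\an}\to\Pi'$ be continuous and $L[G]$-linear, with $\Pi'$ unitary. By th.~\ref{seminorm}, the seminorm $v\mapsto\|f(v)\|$ is bounded on $\Pi^{\an}\cap\Pi_0$; in other words, $f$ is continuous for the norm of $\Pi$. As $\Pi'$ is complete, $f$ extends to a continuous linear map $\Pi\to\Pi'$, which is $G$-equivariant by density. So the restriction map is surjective.\qed

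\end{document}
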